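\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\st}{st}
\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\FI}{\mathscr{FI}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
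\newcommand{\filcom}{\mathcal{C}^\bullet}

\title[Local cohomology for classes of finite structures]{Local cohomology and representation stability for graphs and other finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the local cohomology theory of $\FI$-modules to the categories of finite graphs, hypergraphs, tournaments and simplicial complexes, and to every other class with disjoint $n$-amalgamation for all $n$. These categories are usually not Noetherian, and they have no stable ranges in terms of the number of vertices. We show that the theory holds, with the same sharp bounds and over any commutative ring, once size is replaced by the level of the extension axioms that a structure satisfies. As an application, we prove representation stability in a linear range for the integral cohomology of graphical configuration spaces of manifolds.
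\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In \cite{LR}, Li and Ramos showed that the local cohomology of a finitely generated $\FI_G$-module is computed by a finite complex of $\sharp$-filtered modules, which comes from Nagpal's shift theorem \cite{N}. Much of the quantitative theory of representation stability is organized around this complex. It controls the regularity bound of Church and Ellenberg \cite{CE}, and it underlies the linear stable ranges of \cite{CMNR}. The formula for regularity conjectured in \cite{LR} was proved by Nagpal, Sam and Snowden \cite{NSS}. Parallel theories exist for $\FI^m$ \cite{LR2}, for $\mathrm{VI}$ in non-describing characteristic \cite{N2}, and for $\FI_d$ in characteristic zero \cite{SS}. All of these categories are Noetherian, and their objects are highly symmetric and are classified by size.

Many constructions which produce $\FI$-modules accept an arbitrary graph as input, the $\FI$-module being the case of complete graphs. One would therefore like a theory for the category of all finite graphs and induced embeddings. There are serious obstacles. The category is not Noetherian, because no cycle embeds in another. Almost all of its objects have no symmetry. The regularity theorem fails as well. The module which is $k$ on edgeless graphs and $0$ elsewhere is presented in degree $2$, but its $i$-th homology is nonzero on a perfect matching with $2i$ vertices.

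We show that these difficulties come from measuring a graph by its size. Fix a class $\K$ of finite relational structures with \emph{higher amalgamation} (Definition \ref{amalg}). Sets, colored sets, graphs, directed graphs, tournaments, uniform hypergraphs and simplicial complexes are examples. Let $\C$ be the category of structures in $\K$ and embeddings, and let $k$ be any commutative ring.

\begin{definition}\label{sat}
A structure $B$ is \textbf{$\rho$-saturated} if, for every $Y\subseteq B$ with $|Y|<\rho$, every one-point extension of $Y$ in $\K$ is realized by a point of $B\setminus Y$. The \textbf{degree} of a $\C$-module $V$ is
\[
\deg V:=\sup\{\rho\geqslant 0 \mid V(B)\neq 0 \text{ for some finite $\rho$-saturated } B\}.
\]
In particular, $\deg V<0$ means that $V=0$.
\end{definition}

A set is $\rho$-saturated when it has at least $\rho$ elements, so for $\FI$ this is the usual degree. For graphs the condition is the usual extension axiom. It holds for almost all graphs on $n$ vertices when $\rho\leqslant(1-\epsilon)\log_2 n$, and for all Paley graphs of order greater than $\rho^24^\rho$ \cite{BT}. Every class with higher amalgamation contains finite $\rho$-saturated structures for every $\rho$ \cite{Kr}.

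\subsection{A local cohomology theory}

Our main theorem carries the complex, the orthogonality relation and the bounds of \cite{LR} and \cite{CE} over to $\C$. The terms used in it are defined in Section 2. The phrases ``generated in degree'' and ``presented in degree'' refer to numbers of vertices, as they do for $\FI$.

\begin{thmab}\label{main}
Let $V$ be a $\C$-module which is generated in degree $\leqslant g$ and presented in degree $\leqslant r$, where $r\geqslant g$. There is a complex
\[
\filcom V:\quad 0\to V\to F^0\to\cdots\to F^g\to 0,
\]
which is an exact functor of $V$. Write $H^i_\mi(V)$ for its cohomology, with $V$ placed in degree $0$.
\begin{enumerate}
\item Each $F^i$ is $\sharp$-filtered of degree $\leqslant g-i$, and each $H^i_\mi(V)$ is torsion.
\item $\Ext^i_\C(T,F)=0$ for all $i\geqslant 0$, whenever $T$ is torsion and $F$ is $\sharp$-filtered.
\item $\deg H^0_\mi(V)\leqslant g+r-1$, and $\deg H^i_\mi(V)\leqslant 2g-2i$ for $i\geqslant 1$.
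\item For $i\geqslant 1$, the homology of $V$ satisfies
\[
\deg H_i(V)-i\ \leqslant\ \max_j\{\deg H^j_\mi(V)+j\}\ \leqslant\ g+r-1.
\]
\end{enumerate}
\end{thmab}

For $\FI$ these are the bounds of \cite{CE} and \cite{L}, and $g+r-1$ cannot be lowered (Remark \ref{sharp}). We also obtain a substitute for the Noetherian property (Corollary \ref{abelian}), so the theory can be used in spectral sequences.

\subsection{Tilting modules and Hilbert functions}

Li and Ramos remark that $\FI_G$-modules look like a natural setting for a tilting theory. Such a theory is the basis of our proofs. For a structure $B$, let $E_B$ be the right module $S\mapsto k[\Emb(S,B)]$. In Section 4 we define tilting right modules, and an explicit tilting module $Q_S$ for each $S\in\K$. For finite $B$ put
\[
c_S(B):=\frac{1}{|\Aut S|}\Big(|\Emb(S,B)|-\sum_{v\in S}|\Emb(S\setminus v,B)|\Big).
\]
Sums indexed by structures always run over isomorphism classes.

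\begin{thmab}\label{tilt}
Let $B$ be $(2d-1)$-saturated. On structures with at most $d$ points, $E_B$ is a tilting module. If $B$ is finite, then $c_S(B)$ is a nonnegative integer for $|S|\leqslant d$, and on these structures
\[
E_B\oplus N\ \cong\ \bigoplus_{|S|\leqslant d}Q_S^{\oplus c_S(B)}\oplus N
\]
for some finite direct sum $N$ of modules $Q_S$.
\end{thmab}

Put $A_S(V):=Q_S\otimes_\C V$. The Hilbert polynomial is then replaced by a linear combination of substructure counts.

\begin{thmab}\label{hilb}
Let $V$ be a finitely generated $\C$-module.
\begin{enumerate}
\item If $k$ is a principal ideal domain and $V$ is presented in degree $\leqslant d$, then for every finite $(2d-1)$-saturated $B$,
\begin{equation}\label{count}
V(B)\cong\bigoplus_{|S|\leqslant d}A_S(V)^{\oplus c_S(B)}.
\end{equation}
The same formula holds for the homology of any complex of such modules.
\item If $k$ is a field, then for every $B\in\K$,
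\[
\dim V(B)-\sum_S c_S(B)\dim A_S(V)=\sum_i(-1)^i\dim H^i_\mi(V)(B).
\]
\end{enumerate}
\end{thmab}

For $\FI$ one has $c_S(B)=\binom{n}{s}-\binom{n}{s-1}$, with $n=|B|$ and $s=|S|$. In that case \eqref{count} is a theorem of Patzt and Wiltshire-Gordon \cite[Theorem A]{PW}, and the $Q_S$ are their modules $\Xi(s)$.

\subsection{Graphical configuration spaces}

For a graph $\Gamma$ and a manifold $\M$, let $\Conf_\Gamma(\M)\subseteq\M^\Gamma$ be the space of maps which send adjacent vertices to distinct points \cite{EH}. For complete graphs, representation stability of the cohomology was proved rationally by Church \cite{C}, integrally in \cite{CEFN}, and with linear ranges in \cite{CMNR,Bah}. We show that it does not depend on the presence of any symmetry.

\begin{thmab}\label{conf}
Let $\M$ be a connected oriented smooth manifold of dimension $m\geqslant 2$ with finitely generated homology. Fix $n\geqslant0$, and put $d=2n$ if $m=2$ and $d=n$ if $m\geqslant 3$. There are finitely generated abelian groups $A_S$, indexed by graphs with at most $d$ vertices, such that
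\[
H^n(\Conf_\Gamma(\M);\Z)\cong\bigoplus_{|S|\leqslant d}A_S^{\oplus c_S(\Gamma)}
\]
for every finite $(2d-1)$-saturated graph $\Gamma$. For such $\Gamma$, every embedding $\Gamma\to\Gamma'$ induces an injection on $H^n$.
\end{thmab}

\subsection{Earlier work and organization}

The combinatorial input is that null designs in a saturated structure are spanned by octahedra. For sets this is due to Graver and Jurkat \cite{GJ} and Wilson \cite{W}. Keevash \cite{Ke} proved versions for typical hypergraphs and extendable complexes, under much stronger extension hypotheses. Under the name of cogs, octahedra appear in the theorem of Yang, Boja\'nczyk and Klin that permutation modules of the infinite Rado graph have finite length \cite{YBK}. Our proof is a nerve argument of the kind used for chessboard complexes \cite{BLVZ} and for ample complexes (see \cite{EFM,Bar} and \cite[Theorem 6.2]{Far}). Our tilting modules are modelled on those of Ringel \cite{Ri}, and our shift functor is built from the modules of \cite{PW}. The arguments with stable degree and spectral sequences follow \cite{CMNR,Bah}.

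Section 2 contains the basic definitions, and Section 3 proves the statement about octahedra. In Section 4 we study tilting modules, prove Theorem \ref{tilt}, and construct the shift functor. Section 5 proves Theorem \ref{main}. The last section proves Theorems \ref{hilb} and \ref{conf}, and discusses the limits of the method.

\section{Preliminaries}

\subsection{Elementary definitions}

Subsets of a relational structure carry the induced relations. An embedding is an injection which preserves and reflects all relations. We assume that $\K$ is closed under isomorphisms and substructures, that it has one structure on $\emptyset$, and that it has finitely many on each finite set. An infinite structure is allowed when its finite substructures lie in $\K$.

\begin{definition}\label{amalg}
The class $\K$ has \textbf{higher amalgamation} if, for every finite set $A$, every compatible family of $\K$-structures on the proper subsets of $A$ is induced by a $\K$-structure on $A$.
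\end{definition}

This property is known as disjoint $n$-amalgamation for all $n$, and we assume it throughout. By induction, a compatible family on any downward closed collection of subsets of $A$ extends to $A$. In particular $\K$ has a Fra\"iss\'e limit $U$. This is a countable structure which is $\rho$-saturated for all $\rho$.

\begin{lemma}\label{delete}
Let $B$ be $\rho$-saturated. If $Z\subseteq B$ is finite, then $B\setminus Z$ is $(\rho-|Z|)$-saturated. Every embedding $S\setminus v\to B$ has at least $\rho-|S|+1$ extensions to $S$.
\end{lemma}

\begin{proof}
A one-point extension of $Y\subseteq B\setminus Z$ can be enlarged to one of $Y\cup Z$, which gives the first claim. For the second, remove the points already found and apply the first.
\end{proof}

A \textbf{$\C$-module} is a covariant functor from $\C$ to $k$-modules, and a \textbf{right module} is a contravariant one. We write $E\otimes_\C V$ for their tensor product. Thus $E_B\otimes_\C V=V(B)$ for finite $B$. For infinite $B$ we use this formula to define $V(B)$, which is then a filtered colimit over the finite substructures. We write $\C_d$ for the full subcategory of structures with at most $d$ points.

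\begin{definition}
For a $k\Aut(S)$-module $W$, the \textbf{basic filtered} module $M(W)$, of degree $|S|$, is given by
\[
M(W)(X)=k[\Emb(S,X)]\otimes_{k\Aut S}W.
\]
Direct sums of the modules $M(S):=k[\Emb(S,-)]$ are \textbf{free}. A module is \textbf{$\sharp$-filtered of degree $\leqslant d$} if it has a finite filtration whose quotients are basic filtered of degree $\leqslant d$.
\end{definition}

A module is \textbf{generated in degree $\leqslant g$} if it is a quotient of a sum of modules $M(S)$ with $|S|\leqslant g$. It is \textbf{presented in degree $\leqslant r$} if it is the cokernel of a map between free modules generated in degree $\leqslant r$. If both hold and $r\geqslant g$, then Schanuel's lemma gives a presentation $P_1\to P_0$ with $P_0$ generated in degree $\leqslant g$ and $P_1$ in degree $\leqslant r$. A $\sharp$-filtered module of degree $\leqslant d$ is presented in degree $\leqslant d$. By right exactness,
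\begin{equation}\label{trunc}
E\otimes_\C V=E\otimes_{\C_d}V\qquad\text{whenever $V$ is presented in degree $\leqslant d$.}
\end{equation}

An element of $V(X)$ is \textbf{torsion} if some embedding kills it. Given $X\subseteq U$, every finite extension of $X$ embeds in $U$ over $X$. So the torsion elements form the kernel of $V(X)\to V(U)$, and $V$ is torsion if and only if $V(U)=0$.

\subsection{The homology functors}

Let $H_0(V)(B)$ be the quotient of $V(B)$ by the images of the $V(B\setminus v)$, and let $H_i$ be the left derived functors of $H_0$.

\begin{lemma}\label{koszul}
If $F$ is $\sharp$-filtered, then $H_i(F)=0$ for $i\geqslant1$. For every module $T$ one has $\deg H_i(T)\leqslant\deg T+i$.
\end{lemma}

\begin{proof}
Consider the Koszul complex whose $i$-th term is $\bigoplus_{|Z|=i}V(B\setminus Z)$. It is exact in $V$, and its zeroth homology is $H_0(V)(B)$. For $V=M(W)$ it is a sum over the copies $S'\subseteq B$ of $S$. Each summand is $W$ tensored with the augmented chain complex of the simplex on $B\setminus S'$, and so has no homology in positive degrees. Hence the Koszul complex computes $H_i$, and the first claim follows. The second follows from Lemma \ref{delete}.
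\end{proof}

\section{Octahedra}

\subsection{Rich complexes}

Let $S$ be a finite ordered set and $B$ a set. A \textbf{complex over $S$} is a nonempty set $\Delta$ of injections $T\to B$, with $T\subseteq S$, which is closed under restriction. Let $K(\Delta)$ be its augmented chain complex over $k$, graded by $|T|$. The differential is the alternating sum of the restrictions. We write $H_i(\Delta)$ for the homology. The main example is the complex $\Delta(S,B)$ of all embeddings of substructures of a structure $S$ into a structure $B$.

\begin{definition}
The complex $\Delta$ is \textbf{$\rho$-rich} if it has the following property. Let $u\in S$, let $Y\subseteq B$ with $|Y|<\rho$, and let $c:Y\to S\setminus u$ be a map. Then there is an $x\in B$ such that $f\cup(u\mapsto x)\in\Delta$ for every $f\in\Delta$ with image in $Y$ and $c\circ f=\mathrm{id}$. We call such an $f$ a \textbf{section} of $c$.
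\end{definition}

For $t\in S$, let $Z$ be a finite nonempty set of points $x$ with $(t\mapsto x)\in\Delta$. Define a complex over $S\setminus t$ by
\[
\Delta_Z:=\{f\mid f\cup(t\mapsto x)\in\Delta\text{ for all }x\in Z\}.
\]

\begin{lemma}\label{rich}
If $B$ is $\rho$-saturated, then $\Delta(S,B)$ is $\rho$-rich. If $\Delta$ is $\rho$-rich, then $\Delta_Z$ is $(\rho-|Z|)$-rich.
\end{lemma}

\begin{proof}
Let $u$, $Y$ and $c$ be given. Give the subsets of $Y$ their structures from $B$. For each section $f:T\to Y$ in $\Delta(S,B)$, give $f(T)\sqcup\{*\}$ the structure of $T\cup\{u\}$. A section is determined by its image, so this is a compatible family on a downward closed collection. It extends to a structure on $Y\sqcup\{*\}$, and saturation provides $x$.

For the second claim, let $c:Y\to S\setminus\{t,u\}$ with $|Y|<\rho-|Z|$. Define $c'$ on $Y\cup Z$ to be $t$ on $Z$ and $c$ elsewhere. A section $f\in\Delta_Z$ of $c$ avoids $Z$. So $f\cup(t\mapsto x)$ is a section of $c'$ for every $x\in Z$, and the point which $\Delta$ provides for $c'$ also works for $\Delta_Z$.
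\end{proof}

Suppose that we have $2|S|$ distinct points $x_t^0,x_t^1$, for $t\in S$, such that all the maps $f_\varepsilon:t\mapsto x_t^{\varepsilon_t}$ lie in $\Delta$. The cycle
\[
\sum_{\varepsilon\in\{0,1\}^S}(-1)^{\sum_t\varepsilon_t}f_\varepsilon
\]
is called an \textbf{octahedron}, and the $f_\varepsilon$ are its \textbf{corners}.

\begin{proposition}\label{oct}
Let $\Delta$ be a $\rho$-rich complex over $S$.
\begin{enumerate}
\item If $i<|S|$ and $\rho\geqslant 2i+1$, then $H_i(\Delta)=0$.
\item If $\rho\geqslant 2|S|$, then $H_{|S|}(\Delta)$ is spanned by octahedra.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $|S|$, the case $S=\emptyset$ being trivial. Put $i=|S|$ in case (2). In both cases $\rho\geqslant 2i$ and $\rho\geqslant i+1$.

Let $t$ be the least element of $S$. For $(t\mapsto x)\in\Delta$, write $x*f=f\cup(t\mapsto x)$, and let $\st(x)=\Delta_{\{x\}}\cup x*\Delta_{\{x\}}$. The complex $K(\st(x))$ is acyclic, and $\bigcap_{x\in Z}\st(x)=\Delta_Z$ when $|Z|\geqslant 2$. Let $\Delta^+$ be the union of these stars. Since $\rho>i$, it contains every $f\in\Delta$ defined on at most $i$ points. So $H_i(\Delta^+)\to H_i(\Delta)$ is onto.

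Put $C^0=K(\Delta^+)$, and put $C^j=\bigoplus_{|Z|=j}K(\bigcap_{x\in Z}\st(x))$ for $j\geqslant1$. The Mayer--Vietoris sequence
\[
\cdots\to C^2\to C^1\to C^0\to0
\]
is exact, because the part belonging to any one $f$ is the augmented chain complex of a nonempty simplex. Let $N^j=\ker(C^j\to C^{j-1})$. We have exact sequences
\[
0\to N^{j+1}\to C^{j+1}\to N^j\to 0.
\]

Let $2\leqslant j\leqslant i$ and $|Z|=j+1$. Then $i-j<|S\setminus t|$, and $\Delta_Z$ is $(\rho-j-1)$-rich, where $\rho-j-1\geqslant 2(i-j)+1$. By induction $H_{i-j}(C^{j+1})=0$. Descending induction on $j$, starting in negative homological degrees, now gives $H_{i-j}(N^j)=0$ for all $j\geqslant2$. Since $C^1$ is acyclic, we obtain a surjection
\[
\bigoplus_{|Z|=2}H_{i-1}(\Delta_Z)\longrightarrow H_{i-1}(N^1)\cong H_i(\Delta^+).
\]
It sends a cycle $z$ of $\Delta_{\{x,x'\}}$ to $\pm(x*z-x'*z)$. Each $\Delta_Z$ here is $(\rho-2)$-rich. In case (1) the source vanishes by induction. In case (2) it is spanned by octahedra, and their images are octahedra.
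\end{proof}

\subsection{Prescribing marginals}

\begin{proposition}\label{marg}
Let $R\in\K$, and let $B$ be $(|R|+g)$-saturated. Suppose that elements $e_T\in E_B(T)$ are given for all $T\subseteq R$ with $|T|\leqslant g$, compatibly with restriction. Then some $e\in E_B(R)$ restricts to all of them.
\end{proposition}

\begin{proof}
We may assume that $g<|R|$. We correct the family one size at a time, so suppose that it vanishes on sets of size less than $j$, where $j\leqslant g$.

If $|T|=j$, then $e_T$ is a top cycle of $\Delta(T,B)$. By Proposition \ref{oct} it is a linear combination of octahedra. Let $O$ be one of them. Using the richness of $\Delta(R,B)$, choose points $x_u$ for $u\in R\setminus T$, one at a time, which extend all corners of $O$ simultaneously to embeddings of $R$. This is possible because each step involves at most $2j+(|R|-j-1)<|R|+g$ earlier points.

The signed sum of the extended corners lies in $E_B(R)$. It restricts to $O$ on $T$, and to zero on every subset which does not contain $T$. Subtracting the restrictions of such elements makes the family vanish in size $j$ as well.
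\end{proof}

\section{Tilting Modules and the Shift Functor}

\subsection{Tilting modules}

In this subsection, right modules may be taken over $\C$ or over some $\C_d$.

\begin{definition}
A right module $E$ is \textbf{locally projective} if every $E(S)$ is projective over $k\Aut S$. It is \textbf{flasque} if every map
\[
E(S)\longrightarrow \varprojlim_{T\subsetneq S}E(T)
\]
is onto. It is \textbf{tilting} if it has both properties.
\end{definition}

Let $K(E,S)$ be the complex whose $j$-th term is $\bigoplus_{T\subseteq S,\,|T|=j}E(T)$, with the alternating sum of restrictions as differential. The limit above is the module of cycles in degree $|S|-1$. So $E$ is flasque if and only if $H_{|S|-1}K(E,S)=0$ for all $S$. We write $L(E,S)=H_{|S|}K(E,S)$ for the module of elements which restrict to zero on all proper subsets.

The group $\Aut S$ acts freely on embeddings of $S$. Hence $E_B$ is locally projective, and so is $E_{B'}/E_B$ whenever $B\subseteq B'$. Proposition \ref{marg}, with $g=|R|-1$, gives the following.

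\begin{corollary}\label{flasque}
If $B$ is $(2d-1)$-saturated, then $E_B$ is tilting over $\C_d$. The module $E_U$ is tilting over $\C$.
\end{corollary}

\begin{lemma}\label{extend}
Let $P\subseteq P'$ be right modules with $P'/P$ locally projective, and let $N$ be flasque. Then every map $P\to N$ extends to $P'$. Any given extension over $\C_m$ can be continued. In particular, an extension of a locally projective module by a flasque submodule splits.
\end{lemma}

\begin{proof}
Suppose that the extension is defined on structures smaller than $S$. Write $P'(S)=P(S)\oplus J$, with $J$ projective over $k\Aut S$. We are given an equivariant map $J\to\varprojlim_{T\subsetneq S}N(T)$, and it lifts to $N(S)$. Do this for one $S$ in each isomorphism class, and induct on $|S|$.
\end{proof}

For a finite set $A$, let $\Xi(A)$ be the free $k$-module on the linear orders of $A$. For $Y\in\K$ and a right module $E$, define
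\[
Q_Y(S):=\bigoplus_{f\in\Emb(Y,S)}\Xi(S\setminus f(Y)),\qquad
E^+(S):=\bigoplus_{T\subseteq S}E(T)\otimes_k\Xi(S\setminus T).
\]
For $Q_Y$, restriction to $S'\subseteq S$ restricts the order if $f(Y)\subseteq S'$, and is zero otherwise. For $E^+$, it maps the summand $T$ to the summand $T\cap S'$ by restricting both factors. The summands $T=S$ form a copy of $E$ in $E^+$, and we put $E':=E^+/E$.

The summands with $|T|\leqslant j$ also form a submodule of $E^+$. This gives a natural filtration, whose $j$-th quotient is
\begin{equation}\label{gr}
\bigoplus_{|Y|=j}E(Y)\otimes_{k\Aut Y}Q_Y.
\end{equation}

\begin{lemma}\label{Q}
\begin{enumerate}
\item Each $Q_Y$ is tilting, and $Q_Y(S)$ is free of finite rank over $k\Aut S$. It is zero if $|S|<|Y|$.
\item If $E$ is locally projective, then the filtration of $E^+$ splits, $E^+$ is tilting, and $E'$ is locally projective.
\item If $E$ is tilting, then $E^+\cong E\oplus E'$, and $E'$ is tilting.
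\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Aut S$ permutes the given basis of $Q_Y(S)$ freely. After changing basis vectors by signs, the summand of $K(Q_Y,S)$ belonging to $f$ becomes a shift of the augmented complex of injective words on $S\setminus f(Y)$. By Farmer's theorem \cite{Fa}, that complex has homology only in its top degree. This proves (1).

If $E$ is locally projective, the modules \eqref{gr} are summands of sums of modules $Q_Y$, so they are tilting. The filtration therefore splits by Lemma \ref{extend}. As an $\Aut S$-module,
\begin{equation}\label{prime}
E'(S)\cong\bigoplus_{|Y|<|S|}E(Y)\otimes_{k\Aut Y}Q_Y(S).
\end{equation}
This proves (2). Part (3) follows from (2) and Lemma \ref{extend}.
\end{proof}

\begin{lemma}\label{flat}
If $E$ is tilting over $\C$, then $E\otimes_\C-$ is exact and kills torsion modules.
\end{lemma}

\begin{proof}
The functor $V\mapsto V(U)$ has both properties. So it suffices to show that $E$ is a summand of a direct sum of copies of $E_U$. Let $P\to E$ be the sum of all maps $E_U\to E$, and let $N$ be its kernel. An element of $E(S)$ is a map $E_S\to E$. It extends to $E_U$ by Lemma \ref{extend}, so $P\to E$ is onto.

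We claim that $L(P,S)\to L(E,S)$ is onto. By higher amalgamation, there is a structure on $S\times\{0,1\}$ in which every transversal is a copy of $S$. So $L(E_U,S)$ contains an octahedron $O$. Its corners have distinct images, and therefore lie in distinct free $\Aut S$-orbits.

Given $\xi\in L(E,S)$, define a map $E_U\to E$ over $\C_{|S|}$ as follows. Send the corner $f_0$ to $\xi$, equivariantly, and send all other orbits of embeddings to zero. This commutes with restriction, since $\xi$ restricts to zero. By Lemma \ref{extend} it continues to a map over $\C$, which sends $O$ to $\xi$. The claim follows.

In the exact sequence
\[
L(P,S)\to L(E,S)\to H_{|S|-1}K(N,S)\to H_{|S|-1}K(P,S),
\]
the first map is onto and the last term vanishes. So $N$ is flasque, and $P\to E$ splits.
\end{proof}

\subsection{The proof of Theorem \ref{tilt}}

The first assertion is Corollary \ref{flasque}. Let $B$ be finite, and write $e_T=|\Emb(T,B)|$. The group $\Aut S$ acts freely on the pairs consisting of a point $v\in S$ and an embedding of $S\setminus v$. Hence $c_S(B)$ is an integer. If $|S|\leqslant d$, then Lemma \ref{delete} gives $e_S\geqslant|S|\,e_{S\setminus v}$ for each $v$, so $c_S(B)\geqslant0$.

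For arbitrary finite $B$ we have
\begin{equation}\label{ranks}
\sum_Y c_Y(B)\operatorname{rank}_kQ_Y(S)=\sum_{T\subseteq S}\Big(e_T-\sum_{v\in T}e_{T\setminus v}\Big)\,|S\setminus T|!=e_S.
\end{equation}
Indeed, if $|S\setminus T|=a>0$, then the coefficient of $e_T$ is $a!-a\,(a-1)!=0$.

It remains to prove the following. Let $E_1$ and $E_2$ be tilting over $\C_d$, and suppose that $E_1(S)$ and $E_2(S)$ are free over $k\Aut S$ of the same finite rank for every $S$. Then $E_1\oplus N\cong E_2\oplus N$ for some finite sum $N$ of modules $Q_Y$.

We use descending induction on the least size in which the $E_i$ are nonzero. By Lemma \ref{Q} and \eqref{gr}, both $E_1\oplus E_1'$ and $E_2\oplus E_2'$ are isomorphic to the same finite sum $N_0$ of modules $Q_Y$. By \eqref{prime}, the modules $E_1'$ and $E_2'$ satisfy the same hypotheses as $E_1$ and $E_2$, and they vanish in one more size. So $E_1'\oplus N_1\cong E_2'\oplus N_1$ for some $N_1$. It follows that
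\[
E_1\oplus E_1'\oplus N_1\cong E_2\oplus E_2'\oplus N_1\cong E_2\oplus E_1'\oplus N_1.
\]
Adding $E_1$ to both ends gives the statement, with $N=N_0\oplus N_1$. \qed

\subsection{The shift functor}

For $\FI$, the shift functor evaluates a module after adding points. Adding points to a graph does not work in the same way. Instead we add points whose relations are left unspecified.

\begin{definition}
The \textbf{shift} and the \textbf{derivative} of a $\C$-module $V$ are
\[
\Sigma V(X):=E_X^+\otimes_\C V,\qquad DV(X):=E_X'\otimes_\C V.
\]
The inclusion $E_X\subseteq E_X^+$ induces a natural map $\tau_V:V\to\Sigma V$, whose cokernel is $DV$. The \textbf{stable degree} $\delta(V)$ is the supremum of the sizes $|Y|$ with $A_Y(V)=Q_Y\otimes_\C V\neq0$. It is $-1$ if there is no such $Y$.
\end{definition}

The functors $A_Y$ are exact. So $\delta$ does not increase on passing to subquotients, and the stable degree of an extension is the larger of those of its ends. For every right module $E$ we have
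\begin{equation}\label{adj}
E\otimes_\C DV=E'\otimes_\C V.
\end{equation}
This holds because both sides preserve colimits in $E$, and they agree naturally on the modules $E_X$.

\begin{theorem}\label{shift}
Let $V$ be a $\C$-module.
\begin{enumerate}
\item The functors $\Sigma D^j$, for $j\geqslant0$, are exact and kill torsion modules. The kernel of $\tau_V$ is the torsion submodule of $V$.
\item If $\delta(V)\leqslant d$, then $\Sigma V$ has a filtration with quotients $M(A_Y(V))$, for $|Y|\leqslant d$. If moreover $d\geqslant0$, then $\delta(DV)\leqslant d-1$.
\item If $V$ is generated in degree $\leqslant g$, then $\delta(V)\leqslant g$, and $DV$ is generated in degree $\leqslant g-1$. If $V$ is finitely generated, then so is $DV$.
\item The map $\tau_{M(W)}$ is split injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{adj}, the functor $V\mapsto\Sigma D^jV(X)$ is the tensor product with the module obtained from $E_X^+$ by applying $E\mapsto E'$ exactly $j$ times. That module is tilting by Lemma \ref{Q}, so Lemma \ref{flat} applies. In particular, $\tau_V$ kills the torsion submodule. Conversely, choose $X\subseteq U$. By Lemma \ref{extend}, the map $E_X\to E_U$ extends to $E_X^+$. So $V(X)\to V(U)$ factors through $\tau_V$, and the kernel of $\tau_V$ is torsion.

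(2) The filtration of $E_X^+$ is natural in $X$, and it splits for each $X$. Tensoring it with $V$ gives an exhaustive filtration of $\Sigma V$. By \eqref{gr}, the quotients are the modules $M(A_Y(V))$.

Now let $|Y|\geqslant d$. The tilting module $Q_Y'$ vanishes on $\C_d$ by \eqref{prime}. By Lemma \ref{Q}, it is a summand of a sum of modules $Q_S$ with $|S|>d$. Hence $A_Y(DV)=Q_Y'\otimes_\C V=0$.

(3) The functors $A_Y$ and $D$ preserve colimits, so we may assume that $V=M(S)$. Then $A_Y(V)=Q_Y(S)$, which vanishes for $|Y|>|S|$. Also $DV=\bigoplus_{T\subsetneq S}M(T)\otimes_k\Xi(S\setminus T)$.

(4) We have $\Sigma M(W)(X)=E_X^+(S)\otimes_{k\Aut S}W$. The projection of $E_X^+(S)$ onto the summand $T=S$ is equivariant and natural in $X$.
\end{proof}

\section{Local Cohomology}

\subsection{Computing local cohomology}

\begin{proposition}\label{orth}
If $T$ is torsion and $F$ is $\sharp$-filtered, then $\Ext^i_\C(T,F)=0$ for all $i\geqslant0$.
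\end{proposition}

\begin{proof}
We may assume that $F=M(W)$. Regard a class as a map $\xi:T\to F[i]$ in the derived category. Since $\Sigma$ is exact and $\tau$ is natural, $\tau_F[i]\circ\xi=\Sigma(\xi)\circ\tau_T$. The right side is zero because $\Sigma T=0$, and $\tau_F$ is split injective.
\end{proof}

\begin{definition}
Splicing the sequences $D^jV\to\Sigma D^jV\to D^{j+1}V\to0$ gives a complex
\[
\filcom V:\quad 0\to V\to\Sigma V\to\Sigma DV\to\Sigma D^2V\to\cdots,
\]
with $V$ in degree $0$. Its cohomology modules $H^i_\mi(V)$ are the \textbf{local cohomology} modules of $V$.
\end{definition}

By Theorem \ref{shift}(1), the module $H^i_\mi(V)$ is the torsion submodule of $D^iV$. The functor $\filcom$ is exact, so short exact sequences give long exact sequences in local cohomology.

Suppose that $\delta(V)\leqslant d$. Then $F^i:=\Sigma D^iV$ is $\sharp$-filtered of degree $\leqslant d-i$, and it vanishes for $i>d$. By Proposition \ref{orth}, the map $\filcom V\to V$ is universal in the derived category among maps to $V$ from bounded complexes with torsion cohomology. Thus local cohomology is intrinsic. For finitely generated $\FI$-modules over a Noetherian ring, it agrees with that of \cite[Theorem E]{LR}.

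The description of depth in \cite{LR} also carries over. The least $i$ with $H^i_\mi(V)\neq0$ is the least $i$ such that $\Ext^i_\C(T,V)\neq0$ for some torsion module $T$. In particular, $\sharp$-filtered modules have no local cohomology.

\begin{proposition}\label{torsion}
If $V$ is generated in degree $\leqslant g$ and presented in degree $\leqslant r$, where $r\geqslant g$, then $\deg H^0_\mi(V)\leqslant g+r-1$.
\end{proposition}

\begin{proof}
Let $B\subseteq B'$ be finite, with $B$ being $(g+r)$-saturated. We must show that $V(B)\to V(B')$ is injective. Choose a presentation $P_1\to P_0$, with $P_0$ generated in degree $\leqslant g$ and $P_1$ in degree $\leqslant r$. Let $I\subseteq P_0$ be its image.

By Corollary \ref{flasque} and Lemma \ref{extend}, there is a retraction $\pi:E_{B'}\to E_B$ over $\C_g$. By \eqref{trunc}, it induces a retraction $\pi:P_0(B')\to P_0(B)$. It suffices to show that $\pi$ maps $I(B')$ into $I(B)$.

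The module $I(B')$ is spanned by elements $f_*p$, where $|R|\leqslant r$, $p\in I(R)$ and $f\in\Emb(R,B')$. The elements $\pi(f|_T)\in E_B(T)$, for $|T|\leqslant g$, form a compatible family. By Proposition \ref{marg}, they are the restrictions of some $\sum_i a_if_i\in E_B(R)$. This says that $\pi\circ f_*=\sum_i a_i(f_i)_*$, as maps $E_R\to E_B$ over $\C_g$. Therefore $\pi(f_*p)=\sum_i a_i(f_i)_*p$, and this lies in $I(B)$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Since $\delta(V)\leqslant g$, parts (1) and (2) have already been proved, as has the first bound in (3).

Let $i\geqslant1$. The module $D^iV$ is generated in degree $\leqslant g-i$, so it vanishes if $i>g$. It is the cokernel of $D^{i-1}V\to F^{i-1}$. Here the source is generated, and the target is presented, in degree $\leqslant g-i+1$. So $D^iV$ is presented in degree $\leqslant g-i+1$. Proposition \ref{torsion} now gives $\deg H^i_\mi(V)\leqslant 2g-2i$.

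For (4), put $T^j=H^j_\mi(V)$. Apply the homology functors to the sequences
\[
0\to T^j\to D^jV\to D^jV/T^j\to0,\qquad 0\to D^jV/T^j\to F^j\to D^{j+1}V\to0.
\]
As $F^j$ is homology acyclic, we obtain for $a\geqslant1$ an exact sequence
\[
H_a(T^j)\to H_a(D^jV)\to H_{a+1}(D^{j+1}V).
\]
Hence $\deg H_i(V)\leqslant\max_j\deg H_{i+j}(T^j)$ for $i\geqslant 1$. Lemma \ref{koszul} and part (3) finish the proof. \qed

\begin{remark}\label{sharp}
Take $\C=\FI$, $k=\mathbb{Q}$ and $r>g$. Let $V$ be the cokernel of the map which sends an $r$-subset to the sum of its $g$-subsets. By Gottlieb's theorem \cite{Go}, $V$ vanishes on sets of size at least $g+r$. A dimension count shows that it is nonzero in size $g+r-1$. So Proposition \ref{torsion} is sharp. Taking $(g,r)=(d-1,d)$ shows that $2d-1$ is sharp in Theorems \ref{tilt} and \ref{hilb}.
\end{remark}

\subsection{A substitute for the Noetherian property}

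Submodules of finitely generated modules need not be generated in finite degree. The next lemma applies to them nevertheless.

\begin{lemma}\label{higher}
If $\delta(V)\leqslant d$, then $\deg H^i_\mi(V)\leqslant 2d-2i+2$ for all $i\geqslant2$.
\end{lemma}

\begin{proof}
The module $D^iV$ is a quotient of $F^{i-1}$, which is presented in degree $\leqslant d-i+1$. It is the cokernel of a map from $D^{i-1}V$, which is a quotient of $F^{i-2}$. So $D^iV$ is generated in degree $\leqslant d-i+1$ and presented in degree $\leqslant d-i+2$. Apply Proposition \ref{torsion}.
\end{proof}

\begin{corollary}\label{abelian}
Consider the modules $V$ for which $\delta(V)$, $\deg H^0_\mi(V)$ and $\deg H^1_\mi(V)$ are all less than $\infty$. They are closed under kernels, cokernels and extensions, and they include every module presented in finite degree.
\end{corollary}

\begin{proof}
The last claim is Theorem \ref{main}. Closure under extensions follows from the long exact sequence. Given a map between two such modules, Lemma \ref{higher} bounds $H^2_\mi$ of its kernel and of its image. The long exact sequences then bound $H^0_\mi$ and $H^1_\mi$ of the kernel, the image and the cokernel.
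\end{proof}

\begin{proposition}\label{spectral}
Let $\mathcal{E}_a^{p,q}\Rightarrow V^{p+q}$ be a first quadrant cohomological spectral sequence of $\C$-modules, and put $\mathcal{E}_a^n=\bigoplus_{p+q=n}\mathcal{E}_a^{p,q}$. Suppose that $\mathcal{E}_2^n$ is $\sharp$-filtered of degree $\leqslant d_n$, where $d_0\leqslant d_1\leqslant\cdots$. Then $\delta(V^n)\leqslant d_n$, and both $H^0_\mi(V^n)$ and $H^1_\mi(V^n)$ have degree $\leqslant 2d_n-2$.
\end{proposition}

\begin{proof}
All subquotients of $\mathcal{E}_2^n$ have stable degree $\leqslant d_n$, and hence so does $V^n$. Fix $n$ and a finite $(2d_n-1)$-saturated $B$, and write $h^i(-)=H^i_\mi(-)(B)$. By Lemma \ref{higher}, $h^2$ vanishes on all subquotients of $\mathcal{E}_2^n$. We show by induction on $a$ that
\[
h^1(\mathcal{E}_a^n)=0\qquad\text{and}\qquad h^0(\mathcal{E}_a^{n+1})=0.
\]
This holds for $a=2$.

Let $I^\bullet\subseteq Z^\bullet\subseteq\mathcal{E}_a^\bullet$ be the boundaries and the cycles. Then $h^0$ vanishes on the submodules $I^{n+1}$ and $Z^{n+1}$ of $\mathcal{E}_a^{n+1}$. The sequence $0\to Z^n\to\mathcal{E}_a^n\to I^{n+1}\to0$ gives $h^1(Z^n)=0$ and $h^1(I^{n+1})=0$. The induction step now follows from the exact sequences
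\[
h^1(Z^n)\to h^1(\mathcal{E}_{a+1}^n)\to h^2(I^n),\qquad h^0(Z^{n+1})\to h^0(\mathcal{E}_{a+1}^{n+1})\to h^1(I^{n+1}).
\]

The same statement for $n-1$ gives $h^0(\mathcal{E}_a^n)=0$. For $n=0$ this holds because $\mathcal{E}_a^0\subseteq\mathcal{E}_2^0$. Finally, $V^n$ has a finite filtration whose associated graded module is $\mathcal{E}^n_a$ for large $a$.
\end{proof}

\section{Applications}

\subsection{The proof of Theorem \ref{hilb}}

We prove a slightly stronger form of part (1).

\begin{proposition}\label{homology}
Let $k$ be a principal ideal domain, and let $V$ be a homology module of a complex $P_\bullet$ of modules presented in degree $\leqslant d$. If every $A_S(V)$ is finitely generated, then \eqref{count} holds for every finite $(2d-1)$-saturated $B$.
\end{proposition}

\begin{proof}
Let $\Phi(E)$ be the corresponding homology of $E\otimes_{\C_d}P_\bullet$. This is an additive functor of $E$. By \eqref{trunc} we have $\Phi(E_B)=V(B)$. Since $A_S$ is exact, we also have $\Phi(Q_S)=A_S(V)$. Apply $\Phi$ to the isomorphism of Theorem \ref{tilt}. Finitely generated modules over a principal ideal domain can be cancelled from direct sums, so we may remove $\Phi(N)$.
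\end{proof}

If $V$ is a subquotient of a finitely generated module, then $A_S(V)$ is a subquotient of a finite sum of modules $Q_S(Y)$. So part (1) of Theorem \ref{hilb} follows.

For part (2), put $p_V(B)=\sum_Sc_S(B)\dim A_S(V)$. This is additive in $V$, and it vanishes on torsion modules. Hence $p_V=\sum_i(-1)^ip_{F^i}$, where the $F^i$ are finitely generated by Theorem \ref{shift}. If $W$ is a finite dimensional $k\Aut(S)$-module, then \eqref{ranks} gives
\[
p_{M(W)}(B)=\frac{|\Emb(S,B)|}{|\Aut S|}\dim W=\dim M(W)(B).
\]
So $p_{F^i}(B)=\dim F^i(B)$. Now take the Euler characteristic of $\filcom V(B)$. \qed

\subsection{The proof of Theorem \ref{conf}}

Let $\K$ be the class of graphs, and let $k=\Z$. Forgetting vertices makes $V^n(\Gamma)=H^n(\Conf_\Gamma(\M);\Z)$ into a $\C$-module. The Leray spectral sequence of the inclusion $j:\Conf_\Gamma(\M)\to\M^\Gamma$ is a spectral sequence of $\C$-modules. Its second page is computed by Totaro's argument \cite{T}, which we recall. See also \cite{CLW,Z} for the case of a general graph.

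Let $\pi$ be a partition of the vertices into blocks which induce connected subgraphs, and let $\ell(\pi)=|\Gamma|-|\pi|$. Let $\Gamma_\pi$ be the graph which keeps only the edges inside blocks. Put
\[
O_\pi=H^{(m-1)\ell(\pi)}(\Conf_{\Gamma_\pi}(\mathbb{R}^m);\Z).
\]
This is a free abelian group of finite rank, and it depends only on the blocks which are not singletons. The Goresky--MacPherson formula \cite{GM} for a graphic arrangement says that pullback identifies $H^q(\Conf_\Gamma(\mathbb{R}^m))$ with the sum of the $O_\pi$ for which $(m-1)\ell(\pi)=q$.

Apply this formula to the stalks of $R^qj_*\Z$. It shows that this sheaf is the sum, over the same $\pi$, of the top direct image sheaves of the graphs $\Gamma_\pi$. The sheaf belonging to $\pi$ is a local system with stalk $O_\pi$ on the diagonal $\M^\pi\subseteq\M^\Gamma$. It is constant because $\M$ is oriented. Therefore
\[
\mathcal{E}_2^{p,q}(\Gamma)=\bigoplus_{(m-1)\ell(\pi)=q}H^p(\M^\pi;\Z)\otimes O_\pi,
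\]
and an embedding of graphs acts by adding singleton blocks.

Write $\pi=\pi_0\sqcup I$, where $I$ is the set of singletons. A base point of $\M$ gives a splitting
\[
H^p(\M^{\pi_0}\times\M^I)=\bigoplus_{J\subseteq I}\widetilde H^p(\M^{\pi_0}_+\wedge\M^{\wedge J}),
\]
which is natural for injections of $I$. The summand $J$ vanishes if $|J|>p$, because $\M$ is connected. Group the summands according to the induced subgraph $S$ on $J$ and the vertices of $\pi_0$. This exhibits $\mathcal{E}_2^{p,q}$ as a finite direct sum of finitely generated basic filtered modules, of degrees
\[
|S|\leqslant p+2\ell(\pi)=p+\frac{2q}{m-1}.
\]

So Proposition \ref{spectral} applies, with $d_n=2n$ if $m=2$ and $d_n=n$ otherwise. Put $V=V^n$ and $d=d_n$, and let $\Gamma$ be $(2d-1)$-saturated. The vanishing of $H^0_\mi(V)(\Gamma)$ is the injectivity statement.

Let $\overline V=\ker(F^0\to F^1)$. The map $V\to\overline V$ has kernel $H^0_\mi(V)$ and cokernel $H^1_\mi(V)$. Hence $V(\Gamma)=\overline V(\Gamma)$ and $A_S(V)=A_S(\overline V)$. The latter groups are finitely generated, since they are built from subquotients of $A_S(\mathcal{E}_2^n)$. The modules $F^0$ and $F^1$ are presented in degree $\leqslant d$, so Proposition \ref{homology} applies to $\overline V$. \qed

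\subsection{A question}

Some hypothesis on $\K$ beyond ordinary amalgamation is needed. In the class of equivalence relations, the free $k$-module on the set of classes is presented in degree $2$. On a structure with $a$ classes of size $b$ it has rank $a$. Substructure counts are polynomials in $ab,ab^2,\ldots$, so no linear combination of them equals $a$ for all large $a$ and $b$. Thus Theorem \ref{hilb} fails for this class.

Our arguments also say nothing about triangle-free graphs, for which the complexes $\Delta(S,B)$ need not be rich.

\begin{question}
Does Theorem \ref{main} hold for every free amalgamation class, with bounds that are linear in $g$ and $r$?
\end{question}

\end{document}
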